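\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\mathrm{end}}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Solo}{Solo}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}

\title{Controlling a fraction of a population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
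\maketitle

\begin{abstract}
\noindent
Consider $m$ independent copies of a finite Markov decision process, and a
controller who observes all of them but must send the same action to each.
Earlier work decides whether, for every $m$, the whole population can be
brought to a target almost surely. We ask how much of a large population can
be brought there, and more generally which distributions over the states a
large population can be steered to. If the population is replaced by a
continuum, the first question asks for the value of a probabilistic
automaton, which no algorithm can approximate.

We prove that for discrete populations both questions can be answered to any
precision, with no assumption on the Markov decision process. The optimal
fraction converges to a computable limit as $m$ grows, and the set of
attainable distributions is computable in Hausdorff distance. These results
follow from an exact description of the limit. It is generated by the
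original actions, by certain permutations of states, and by moves which
displace one agent and return all the others to where they were. The latter
moves form computable rational polytopes. We also show that comparing the
limit exactly with a threshold is undecidable.
\end{abstract}

\section{Introduction}

A culture of cells can be steered by changing the medium in which it lives
\cite{Uhl15}. The cells can be watched individually, but they all receive the
same signal, and they respond to it in different ways. Bertrand, Dewaskar,
Genest, Gimbert and Godbole \cite{BDGGG19} turned this situation into a
parameterized control problem. Each of $m$ agents is a copy of one finite
automaton, a player called Controller chooses letters that all the agents
read, and one asks whether Controller can gather all agents in a target state
for every $m$. They proved that this problem is EXPTIME-complete when an
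adversary moves the agents.

Their paper closes with two proposals. The first is to let the agents move at
random. The second is to use discrete populations of arbitrary size as an
approximation of probabilistic automata, which describe continuous
populations and for which most questions are undecidable. The first proposal
has been carried out for the objective of gathering \emph{all} agents with
probability \emph{one} \cite{CFO21,GMT26}. That objective does not
distinguish a system in which one cell in a thousand is lost from a system in
which every cell is lost. Both the biological application and the second
proposal call for a number, namely the fraction of the population that can be
controlled.

Let $v_m$ be the largest expected fraction of $m$ random agents that
Controller can place in the target. The number $v_1$ is the value of a Markov
decision process (MDP). The sequence $(v_m)$ is non-increasing, and it stays
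above the value $\val$ of the same MDP read as a probabilistic automaton:
\[
 v_1\ \ge\ v_2\ \ge\ \cdots\ \ge\ v_\infty:=\lim_m v_m\ \ge\ \val .
\]
Each $v_m$ is computable, whereas $\val$ cannot be approximated
\cite{CL89,MHC03}. Over a fixed horizon, the law of large numbers identifies a
large population with a continuous one, so one might expect $v_\infty$ to be
out of reach as well. Over an unbounded horizon the two differ, because
Controller can wait for fluctuations of the population and exploit them.

\medskip\noindent{\bf Our results.}
We prove that $v_\infty$ can be computed to any precision, for every MDP. The
algorithm also returns a population size beyond which $v_m$ is within $\eps$
of its limit, and a finite plan which achieves $v_\infty-\eps$ for all
population sizes. More generally, we compute the set of all distributions to
which large populations can be steered. The limit of the optimal payoff is
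therefore computable for every computable continuous function of the final
distribution, for example its distance to a prescribed one.

The main step is a structure theorem, which says exactly what Controller gains
from fluctuations. A \emph{solo move} sends one designated agent to a random
state, while arbitrarily many other agents return almost surely to where they
started. We show that in the limit every strategy can be replaced by a
sequence of letters, solo moves and permutations of states. We also show that
the solo moves form rational polytopes, which can be read off a finite
stochastic game. Thus every probabilistic automaton has an effective
\emph{completion}, obtained by adding finitely many letters, whose value is
$v_\infty$. Words in the completion give lower bounds on $v_\infty$, finite
populations give upper bounds, and the bounds meet.

Finally, deciding whether $v_\infty>1/2$ is impossible, so the
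approximation in these statements cannot be removed.

\medskip\noindent{\bf Related work.}
Colcombet, Fijalkow and Ohlmann \cite{CFO21} proved that almost-sure control of
a random population is decidable. The problem is EXPTIME-hard \cite{MST19},
and Gimbert, Mascle and Totzke \cite{GMT26} gave a matching algorithm. In our
notation these papers decide whether $v_\infty=1$. We use their decidability
result as a black box, and like them we apply Dickson's lemma to sets of
configurations. The idea of separating a few individuals from a large cohort
is central to \cite{GMT26}, and solo moves are a quantitative relative of it.
We know of no earlier algorithm that approximates $v_\infty$.

For probabilistic automata, the threshold problem \cite{Paz71}, approximation
of the value \cite{CL89,MHC03} and the value~1 problem \cite{GO10} are all
undecidable. Approximation algorithms for related partially observable models
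are known under structural hypotheses, such as posterior determinism
\cite{FGKPV26} or a Doeblin condition \cite{CLSZ26}. We change the semantics
and leave the automaton unrestricted. Objectives on the distribution of a
continuous population are studied in \cite{AGV18}.

Mean-field control theory shows that the optimal value for $m$ agents
converges to that of the continuous model when the horizon is finite or the
payoff is discounted; see \cite{GG09,GGL12,Bau21}. With an unbounded horizon and
no discounting this fails, as Example~\ref{ex:isolate} shows. Our structure
theorem identifies the correct limit for independent agents under a common
action.

\medskip\noindent{\bf Outline.}
Section~\ref{sec:problem} gives the definitions and states the theorems.
Section~\ref{sec:limit} describes the limit of large populations and
introduces solo moves, which are computed in Section~\ref{sec:solo}.
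Section~\ref{sec:structure} proves the structure theorem, and
Section~\ref{sec:algo} derives the algorithms from it. The undecidability
result is in Section~\ref{sec:lower}, and Section~\ref{sec:discussion} lists
open questions.

\section{The quantitative population control problem}\label{sec:problem}

We write $\Dist(X)$ for the set of probability distributions on a finite set
$X$, viewed as row vectors, and $\e_x$ for the point mass at $x$. The norm
$\|\cdot\|$ of a vector is its $\ell^1$ norm, and the norm of a matrix is the
largest norm of a row. We often use Dickson's lemma: every subset of
$\mathbb N^d$ has finitely many minimal elements.

\subsection{The $m$-population process}

An \emph{MDP} is a tuple $\M=(Q,\Sigma,q_0,(P_a)_{a\in\Sigma})$, where $Q$ and
$\Sigma$ are finite, $q_0\in Q$, and each $P_a$ is a stochastic $Q\times Q$
matrix with rational entries. We fix a target set $F\subseteq Q$. The value of
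$\M$ as a probabilistic automaton is
\[
 \val(\M)=\sup_{a_1\cdots a_n\in\Sigma^*}(\e_{q_0}P_{a_1}\cdots P_{a_n})(F).
\]

A \emph{configuration} of a finite set $I$ of agents is an element
$\gamma\in Q^I$. Its \emph{profile} $\bar\gamma\in\Dist(Q)$ records the
fraction of agents in each state. At each step Controller either stops or
plays a letter $a$, in which case the agents move independently according to
$P_a$. We write $P_a^I$ for the resulting transition matrix on $Q^I$.

A \emph{strategy} maps each history to a distribution on
$\Sigma\cup\{\mathtt{stop}\}$. All strategies are required to stop almost
surely, and $\gamma_\fin$ denotes the final configuration. We sometimes
describe strategies that use private randomness and memory. This adds no
power, since one may draw each decision from its conditional law given the
history. We write $\gamma_t$ for the configuration at time $t$, frozen after
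the stop, and $\F_t$ for the history up to and including the decision taken
in $\gamma_t$.

Starting with $m$ agents in $q_0$, let
\[
 v_m=\sup_{\text{strategies}}\E\,[\bar\gamma_\fin(F)].
\]
When $F$ consists of sinks, this is the optimal expected fraction of agents
that ever reach $F$. The limit $v_\infty=\lim_m v_m$ exists by
Proposition~\ref{prop:mono}, and we call it the \emph{population value}.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textsf{Quantitative population control problem}\\
{\bf Input}: An MDP $\M$, a target set $F$ and a rational $\eps>0$.\\
{\bf Output}: A rational number within $\eps$ of $v_\infty$.
\end{minipage}}
\end{center}

A distribution $y\in\Dist(Q)$ is \emph{attainable} if there are strategies,
one for each $m$, under which $\bar\gamma_\fin$ converges to $y$ in
probability as $m\to\infty$. We write $R$ for the set of attainable
distributions.

In examples and constructions, all transitions that are not listed lead to a
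sink $\bot$.

\begin{exa}\label{ex:isolate}
The following gadget is adapted from \cite{CFO21,GMT26}. The initial state is
$\mathsf i$ and the target is a sink $\mathsf f$. The letter $\mathtt{mix}$
sends each of $\mathsf i,\mathsf j$ to a uniformly random element of
$\{\mathsf i,\mathsf j\}$. The letter $\mathtt{pick}$ sends $\mathsf j$ to a
uniformly random element of $\{\mathsf l,\mathsf r\}$. The letter
$\mathtt{left}$ sends $\mathsf l$ to $\mathsf f$, and $\mathtt{right}$ sends
$\mathsf r$ to $\mathsf f$. The last three letters fix $\mathsf i$.

A word has to guess between $\mathsf l$ and $\mathsf r$, so $\val(\M)=1/2$.
With $m$ agents, Controller can play $\mathtt{mix}$ until exactly one agent is
in $\mathsf j$, lead this agent to $\mathsf f$, and start again. Hence
$v_\infty=1$.
\end{exa}

\begin{exa}\label{ex:three}
Add a new initial state, which $\mathtt{pick}$ sends to a uniformly random
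element of $\{\mathsf l',\mathsf r'\}$. Let $\mathtt{left}$ send $\mathsf l'$
to $\mathsf i$ and $\mathtt{right}$ send $\mathsf r'$ to $\mathsf i$. All agents
meet this first choice at the same time, and Controller can only save the
larger group. Now $v_1=1$, $v_\infty=1/2$ and $\val(\M)=1/4$.
\end{exa}

\subsection{Outcomes and monotonicity}

The \emph{outcome} of a strategy from $\gamma\in Q^I$ is the law of
$\gamma_\fin$. Let $\Out(\gamma)\subseteq\Dist(Q^I)$ be the set of outcomes. A
function $\Phi:Q^I\to[0,1]$ is \emph{superharmonic} if $P_a^I\Phi\le\Phi$ for
every letter $a$. The following facts are standard; the third is a controlled
form of Rost's description of stopping distributions \cite{Rost71}.

\begin{lem}\label{lem:out}
Let $\gamma\in Q^I$.
\begin{enumerate}
\item $\Out(\gamma)$ is a rational polytope, computable from $\M$ and $\gamma$.
\item If $\nu\in\Out(\gamma)$ and $J\subseteq I$, then the marginal of $\nu$ on
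$Q^J$ belongs to $\Out(\gamma|_J)$.
\item A distribution $\nu$ belongs to $\Out(\gamma)$ iff
$\E_\nu\Phi\le\Phi(\gamma)$ for every superharmonic $\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the equations, in non-negative unknowns $\nu(\beta)$ and
$n(\beta,a)$,
\[
 \nu(\beta)+\sum_a n(\beta,a)=\e_\gamma(\beta)+
 \sum_{\beta',a}n(\beta',a)P_a^I(\beta',\beta)\qquad(\beta\in Q^I).
\]
A strategy of finite expected duration gives a solution, where $\nu$ is its
outcome and $n(\beta,a)$ is the expected number of times it plays $a$ in
$\beta$. Conversely, given a solution, choose the decisions in $\beta$ with
probabilities proportional to $\nu(\beta)$ and $n(\beta,a)$. By induction on
the horizon, the expected numbers of decisions are bounded by $\nu$ and $n$.
So this strategy stops almost surely and its outcome is at most $\nu$. Summing
the equations shows that $\nu$ has mass one, so the outcome equals $\nu$. The
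outcomes of strategies of finite expected duration thus form a bounded
projection of an explicit rational polyhedron. This set is closed, and by
truncation it is dense in $\Out(\gamma)$.

(2) Controller simulates the agents of $I\setminus J$ privately.

(3) Under every strategy $\Phi(\gamma_t)$ is a bounded supermartingale, which
gives one direction. If $\nu\notin\Out(\gamma)$, separation gives
$g:Q^I\to[0,1]$ with $\E_\nu g>\Phi(\gamma)$, where
$\Phi(\beta)=\max_{\nu'\in\Out(\beta)}\E_{\nu'}g$. This $\Phi$ is superharmonic
and $\Phi\ge g$.
\end{proof}

\begin{prop}\label{prop:mono}
Each $v_m$ is a computable rational, and $v_m\ge v_{m+1}\ge\val(\M)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:out}(1), $v_m$ is the optimum of a linear program. Take an
optimal strategy for $m+1$ agents and simulate the agent that is least likely
to end in $F$. This shows $v_m\ge v_{m+1}$. Playing a fixed word shows
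$v_{m+1}\ge\val(\M)$.
\end{proof}

In particular $v_\infty=1$ iff, for every $m$, Controller can almost surely
gather $m$ agents in $F$. This is the problem solved by the following theorem.

\begin{thm}[\cite{CFO21}; see also \cite{GMT26}]\label{thm:cfo}
Given an MDP with a sink state $f$, it is decidable whether, for every $m$,
Controller can bring $m$ agents from the initial state to $f$ with
probability one.
\end{thm}

\subsection{Main results}

Our first theorem solves the quantitative problem.

\begin{thm}\label{thm:value}
There is an algorithm which, given $\M$, $F$ and a rational $\eps>0$, computes
$v_\infty$ within $\eps$, together with an integer $m_0$ such that
$v_m-v_\infty\le\eps$ for all $m\ge m_0$.
\end{thm}

The lower bounds in this algorithm come from a finite object.

\begin{thm}\label{thm:completion}
From $\M$ one can compute an MDP $\M^+$, obtained by adding one sink and
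finitely many letters, such that $v_\infty=\val(\M^+)$ for every target set
$F\subseteq Q$. From a word of $\M^+$ and an integer $m$, one can compute a
strategy for $m$ agents in $\M$ whose expected fraction in $F$ is at least the
acceptance probability of the word.
\end{thm}

The same method determines all the distributions that a large population can
reach.

\begin{thm}\label{thm:profiles}
The set $R$ is compact, and for every continuous $\varphi:\Dist(Q)\to\mathbb R$,
\[
 \lim_{m\to\infty}\ \sup_{\text{strategies}}\E\,[\varphi(\bar\gamma_\fin)]
 =\max_{y\in R}\varphi(y).
\]
Given $\M$ and a rational $\eps>0$, one can compute a finite set of rational
vectors at Hausdorff distance at most $\eps$ from $R$.
\end{thm}

These three theorems are proved in Section~\ref{sec:algo}. They rest on the
structure theorem (Theorem~\ref{thm:structure}) and on the computation of solo
moves (Theorem~\ref{thm:solo}). The last result is proved in
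Section~\ref{sec:lower}.

\begin{thm}\label{thm:undec}
Given $\M$ and $F$, it is undecidable whether $v_\infty>1/2$.
\end{thm}

\section{The limit dynamics}\label{sec:limit}

This section describes large populations by a relation on $\Dist(Q)$. The
definition of the relation involves all population sizes, so it is not yet
effective.

\subsection{Feasible matrices}

\begin{defi}
Let $\emptyset\neq T\subseteq Q$. A stochastic $T\times Q$ matrix $M$ is
\emph{feasible on $T$} if
\[
 \bigotimes_{i\in I}M(\gamma(i),\cdot)\in\Out(\gamma)
 \qquad\text{for all finite $I$ and all }\gamma\in T^I .
\]
For $x,y\in\Dist(Q)$ we write $x\reach y$ if $y=xM$ for some $M$ feasible on
$\supp x$.
\end{defi}

In other words, Controller can make any population in $T$ behave as if it had
read a letter with matrix $M$. If the rows of $M$ are supported in $T$, we
also view $M$ as a $T\times T$ matrix. The identity and the matrices $P_a$ are
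feasible, and deleting rows preserves feasibility. Running two strategies in
sequence shows that $MM'$ is feasible on $T$ whenever $M$ is feasible on $T$,
its rows are supported in $T'$, and $M'$ is feasible on $T'$. By
Lemma~\ref{lem:out}(1), the matrices feasible on $T$ form a compact set.

\begin{lem}\label{lem:closed}
The relation $\reach$ is reflexive, transitive and closed.
\end{lem}

\begin{proof}
Only closedness remains to be shown. Let $x_nM_n=y_n$ with $x_n\to x$ and
$y_n\to y$. For large $n$ we have $\supp x\subseteq\supp x_n$. Along a
subsequence, the restrictions of $M_n$ to $\supp x$ converge to a feasible
matrix $M$. The mass of $x_n$ outside $\supp x$ tends to zero, so $xM=y$.
\end{proof}

\subsection{A law of large numbers for all strategies}

A pair $(x',y')$ is \emph{$\eps$-close to $\reach$} if there are $x\reach y$ with
$\|x-x'\|\le\eps$ and $\|y-y'\|\le\eps$. The next lemma places no bound on the
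duration of the strategy.

\begin{lem}\label{lem:lln}
For every $\eps>0$ there is $m_0$ such that, for every configuration $\gamma$
with at least $m_0$ agents and every strategy, the pair
$(\bar\gamma,\bar\gamma_\fin)$ is $\eps$-close to $\reach$ with probability at
least $1-\eps$.
\end{lem}

\begin{proof}
Assume $\eps\le1$, and let $m$ be the number of agents. Put
$\eta=\eps/(4|Q|)$ and let $T$ be the set of states that hold at least
$\eta m$ agents in $\gamma$. For $p\in T$, let $N(p,q)$ be the fraction of the
agents starting in $p$ that end in $q$. Let $x$ be $\bar\gamma$ conditioned on
$T$. Then $\|x-\bar\gamma\|\le\eps/2$ and $\|xN-\bar\gamma_\fin\|\le\eps/2$. It
suffices to show that $N$ is within $\eps/2$ of a feasible matrix with
probability at least $1-\eps$.

For $\beta\in T^k$ and a superharmonic $\Phi:Q^k\to[0,1]$, define
\[
 \Lambda_{\beta,\Phi}(M)=\sum_{\beta'\in Q^k}\Phi(\beta')
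 \prod_{i=1}^kM(\beta_i,\beta'_i)\ -\ \Phi(\beta).
\]
By Lemma~\ref{lem:out}(3), $M$ is feasible iff all these numbers are at most
zero. The stochastic matrices at distance at least $\eps/2$ from the feasible
ones form a compact set, which is therefore covered by finitely many open sets
$\{\Lambda_{\beta,\Phi}>\delta\}$ with $\delta>0$. There are also finitely many
choices of $T$. So it suffices to fix $\beta,\Phi,\delta$ and to show that
$\Prob[\Lambda_{\beta,\Phi}(N)>\delta]\to0$ as $m\to\infty$, uniformly in
$\gamma$ and in the strategy.

Let $\mathcal J$ be the set of $k$-tuples of distinct agents whose initial
states are given by $\beta$. For $J\in\mathcal J$ put
\[
 X^J_t=\Phi(\gamma_t|_J),\qquad
 \xi_t^J=X^J_{t+1}-\E[X^J_{t+1}\mid\F_t],\qquad Z^J=\sum_t\xi^J_t .
\]
As $\Phi$ is superharmonic, $X^J_\fin\le\Phi(\beta)+Z^J$. Moreover $1-X_t^J$ is
a non-negative submartingale, so
\[
 \E[(1-X^J_{t+1})^2\mid\F_t]\ \ge\ (1-X_t^J)^2+\E[(\xi^J_t)^2\mid\F_t].
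\]
Summing over $t$ gives $\E[(Z^J)^2]\le1$. If $J$ and $J'$ share no agent, then
$\xi_t^J$ and $\xi_t^{J'}$ are independent given $\F_t$, and hence
$\E[Z^JZ^{J'}]=0$. At most a fraction $k^2/(\eta m)$ of the pairs $(J,J')$
share an agent. The average $Z$ of the variables $Z^J$ therefore satisfies
$\E[Z^2]\le k^2/(\eta m)$.

The number $\Lambda_{\beta,\Phi}(N)+\Phi(\beta)$ is the average of
$\Phi(\gamma_\fin|_J)$ over all tuples with initial states $\beta$, with
repeated agents allowed. Tuples with a repetition make up at most a fraction
$k^2/(\eta m)$. Thus $\Lambda_{\beta,\Phi}(N)\le Z+k^2/(\eta m)$, and
Chebyshev's inequality concludes.
\end{proof}

\begin{cor}\label{cor:R}
We have $R=\{y\mid\e_{q_0}\reach y\}$, and this set is compact. For every
$\eps>0$ and all large $m$, every strategy for $m$ agents in $q_0$ ends within
$\eps$ of $R$ with probability at least $1-\eps$.
\end{cor}

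\begin{proof}
Let $R'=\{y\mid\e_{q_0}\reach y\}$, a compact set by Lemma~\ref{lem:closed}. If
$y\in R'$, Controller can make the final states independent with law $y$, so
$y\in R$. Since $\reach$ is compact, for every $\eps$ there is $\eps'>0$ such
that $y$ is within $\eps$ of $R'$ whenever $(\e_{q_0},y)$ is $\eps'$-close to
$\reach$. Lemma~\ref{lem:lln} now gives the last assertion with $R'$ in place
of $R$. This also shows $R\subseteq R'$.
\end{proof}

\subsection{Solo moves and generators}

We single out one agent, the \emph{leader}, and call the others
\emph{bystanders}.

\begin{defi}
Let $p\in T\subseteq Q$. A distribution $\mu\in\Dist(T)$ is a \emph{solo move}
from $p$ on $T$ if $\mu\otimes\e_\gamma\in\Out(p,\gamma)$ for every finite
configuration $\gamma$ of bystanders in $T$. We write $\Solo(T,p)$ for the set
of these moves. A \emph{solo matrix} on $T$ is a $T\times T$ matrix whose row
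$p$ belongs to $\Solo(T,p)$ for every $p\in T$.
\end{defi}

In Example~\ref{ex:isolate}, $\e_{\mathsf f}$ is a solo move from $\mathsf i$ on
$\{\mathsf i,\mathsf f,\bot\}$. If $\mathtt{left}$ succeeded only with
probability $1/2$, the same strategy would give the solo move
$\frac34\e_{\mathsf f}+\frac14\e_\bot$.

The set $\Solo(T,p)$ is compact and convex, and it contains $\e_p$. By
Lemma~\ref{lem:out}(2), it is enough to test the definition with $k$
bystanders in each state of $T$, for every $k$, and these conditions become
stronger as $k$ grows. Every solo matrix is feasible, because Controller can
treat the agents one after another, making each of them the leader once.

\begin{defi}
The \emph{generators} are the matrices $P_a$, with domain $Q$, and, for each
non-empty $T\subseteq Q$, the solo matrices on $T$ and the feasible $T\times T$
permutation matrices, with domain $T$. We extend each generator by zeros to a
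$Q\times Q$ matrix. We write $\G^*$ for the set of finite products of
generators, including the identity.
\end{defi}

Mass outside the domain of a generator is thus discarded. Every product of
generators can be carried out on a real population.

\begin{lem}\label{lem:sound}
Let $W\in\G^*$ and $x=\e_{q_0}W$. Then $v_m\ge x(F)$ for every $m$, and there is
$y\in R$ with $y\ge x$ coordinatewise.
\end{lem}

\begin{proof}
Let $W=G_1\cdots G_n$. Initially all agents are active. In phase $i$,
Controller declares inactive the agents outside the domain of $G_i$, and runs
on the active agents a strategy witnessing that $G_i$ is feasible. At the end,
independently of the others, each agent is active and in state $q$ with
probability $x(q)$. This gives the first claim. It also shows that
$\bar\gamma_\fin\ge x-o(1)$ with probability tending to one, and the second
claim follows from Corollary~\ref{cor:R}.
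\end{proof}

The structure theorem says that nothing else is needed. We prove it in
Section~\ref{sec:structure}.

\begin{thm}\label{thm:structure}
A distribution $y\in\Dist(Q)$ is attainable iff it belongs to the closure of
$\{\e_{q_0}W\mid W\in\G^*\}$.
\end{thm}

\section{Computing the generators}\label{sec:solo}

The definition of a solo move mixes a quantitative requirement on the leader
with an almost-sure requirement on unboundedly many bystanders. In this
section we separate the two requirements and obtain the following.

\begin{thm}\label{thm:solo}
Each set $\Solo(T,p)$ is a rational polytope, computable from $\M$, $T$ and
$p$. It is decidable whether a permutation matrix is feasible.
\end{thm}

Fix $T$. The \emph{home} of an agent is the state of $T$ in which it starts.
Its \emph{type} is the pair formed by its home and its current state, and
letters act on the second component. Let $H=\{(o,o)\mid o\in T\}$. Up to
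renaming, a configuration of a leader and bystanders is a pair $(s,c)$, where
$s\in Q$ is the state of the leader and $c\in\mathbb N^{T\times Q}$ counts the
bystanders of each type. For $S\subseteq T\times Q$, we write $kS$ for the
vector with $k$ bystanders of each type in $S$, and $S\cdot a$ for the set of
types reached from $S$ with positive probability under $a$.

\subsection{Jumps}

A \emph{position} is a pair $(s,S)$ with $s\in Q$ and
$\emptyset\ne S\subseteq T\times Q$. Its \emph{instances} are the
configurations $(s,c)$ with $\supp c\subseteq S$. For a set $\X$ of positions,
we write $(s,S)\Rightarrow\X$, and call this a \emph{jump}, if from every
instance of $(s,S)$ Controller can almost surely reach an instance of some
position in $\X$.

\begin{lem}\label{lem:jump}
It is decidable whether $(s,S)\Rightarrow\X$.
\end{lem}

\begin{proof}
We reduce to Theorem~\ref{thm:cfo} by electing a leader and restarting the
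other agents, in the manner of the hardness proofs in \cite{BDGGG19,MST19}.
Take the disjoint union of the states of Example~\ref{ex:isolate}, of $Q$, and
of $T\times Q$. The letters $\mathtt{mix}$ and $\mathtt{pick}$ are as in the
example, and $\mathsf f$ is the target sink. Now $\mathtt{left}$ sends
$\mathsf l$ to $s$, $\mathtt{right}$ sends $\mathsf r$ to $s$, and both send
$\mathsf i$ to a uniformly random element of $S$. The letters of $\Sigma$ act on
$Q$ and $T\times Q$ as in $\M$. For each $(s',S')\in\X$, a letter
$\mathtt{end}_{s',S'}$ sends $s'$ to $\mathsf f$ and each element of $S'$ to
$\mathsf i$.

Suppose $(s,S)\Rightarrow\X$. Controller isolates one agent as in the example,
which produces an instance of $(s,S)$, performs the jump, and plays the
matching $\mathtt{end}$ letter. One agent reaches $\mathsf f$ and the remaining
ones return to $\mathsf i$. Repeating this wins for every $m$.

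Conversely, consider an almost surely winning strategy for $m$ agents. It never
sends an agent to $\bot$. In particular it never plays $\mathtt{pick}$ with two
agents in $\mathsf j$, since they might separate into $\mathsf l$ and
$\mathsf r$. So at the first step in which an agent enters $Q$, exactly one
does, and the other $m-1$ agents move from $\mathsf i$ to $S$. Every instance of
$(s,S)$ with $m-1$ bystanders arises with positive probability. From there
the strategy plays letters of $\Sigma$ until, almost surely, it plays some
$\mathtt{end}_{s',S'}$. It can do so only in an instance of $(s',S')$.
\end{proof}

A permutation $\pi$ of $T$ is feasible iff
$(q_0,H)\Rightarrow\{(s,S_\pi)\mid s\in Q\}$, where
$S_\pi=\{(o,\pi(o))\mid o\in T\}$; the leader plays no role here. This proves
the second assertion of Theorem~\ref{thm:solo}.

\subsection{The solo game}

Fix a reward $g:T\to[0,1]$. A strategy from $(s,c)$ is \emph{admissible} if it
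almost surely ends with the leader in $T$ and all bystanders at home. Let
$V(s,c)$ be the largest expected reward of the leader's final state under an
admissible strategy, or $-\infty$ if there is none. By Lemma~\ref{lem:out}, the
maximum is attained and $V$ is non-increasing in $c$. For a position, put
\[
 V(s,S)=\inf_{\supp c\subseteq S}V(s,c)=\lim_{k\to\infty}V(s,kS).
\]
Since $\Solo(T,p)$ is a decreasing intersection of compact sets indexed by the
number of bystanders,
\begin{equation}\label{eq:support}
 V(p,H)=\max_{\mu\in\Solo(T,p)}\mu\cdot g\qquad(p\in T).
\end{equation}
Call a position \emph{viable} if $V(s,S)\ge0$. This is equivalent to
$(s,S)\Rightarrow\{(s',H)\mid s'\in T\}$, so it is decidable and independent of
$g$.

\begin{defi}
The \emph{solo game} is played by Max and Min on the viable positions. In
position $(s,S)$, Max chooses one of the following moves.
\begin{itemize}
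\item Stop and receive $g(s)$, provided $s\in T$ and $S\subseteq H$.
\item Play a letter $a$, and move to $(s',S\cdot a)$ with probability
$P_a(s,s')$, provided all positions reached with positive probability are
viable.
\item Name a set $\X$ of viable positions with $(s,S)\Rightarrow\X$. Min then
chooses the next position in $\X$.
\end{itemize}
Infinite plays have reward $0$. We write $w(s,S)$ for the value of the game.
\end{defi}

This is a finite turn-based stochastic game, and its arena is computable by
Lemma~\ref{lem:jump}. We use two classical facts about such games
\cite{LL69,Con92}. The value satisfies the Bellman equations and is the limit
of value iteration started at zero. Both players have optimal strategies that
are pure and positional.

\begin{prop}\label{prop:game}
On viable positions, $V=w$.
\end{prop}

\begin{proof}
Controller can imitate each move of Max from every instance. Hence $V(s,S)$ is
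at least $g(s)$, $\sum_{s'}P_a(s,s')V(s',S\cdot a)$ or $\min_\X V$, whenever
the corresponding move is available. As $V\ge0$ on viable positions, value
iteration gives $w\le V$.

Suppose that the maximum $d$ of $V-w$ over viable positions is positive. Among
the maximisers choose $(s,S)$ for which $\theta=V(s,S)$ is largest. Then on
viable positions
\begin{equation}\label{eq:strict}
 w\ge V-d,\quad\text{with strict inequality wherever }V>\theta .
\end{equation}
We shall find a jump from $(s,S)$ to viable positions where $w>\theta-d$. This
contradicts $w(s,S)=\theta-d$.

The configurations with $V<\theta$ form a set that is closed under adding
bystanders, and it has finitely many minimal elements. Choose an integer $b$
and a real $\theta'<\theta$ such that each minimal element has at most $b$
bystanders and value at most $\theta'$. Let $\rho$ be the least positive
transition probability of $\M$, and put $\eta=\rho^{b+1}(\theta-\theta')$. Call
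a configuration $(s',c')$ an \emph{exit} if one of the following holds:
\begin{enumerate}
\item[(E1)] $s'\in T$, $\supp c'\subseteq H$ and $g(s')\ge\theta$;
\item[(E2)] for some letter $a$, the value $X$ of the random successor of
$(s',c')$ under $a$ satisfies $\E X\ge\theta$ and $\E(X-\theta)^+\ge\eta$.
\end{enumerate}
Exits have value at least $\theta$, and removing bystanders from an exit gives
an exit. Let $\X$ be the set of positions all of whose instances are exits.
These positions are viable.

\smallskip
\emph{Step 1: from every instance of $(s,S)$, an optimal admissible strategy
almost surely visits an exit.} Along an optimal strategy, the current value
equals the reward when the strategy stops, and equals $\E X$ when it plays a
letter. Consider the first time at which it either stops or plays a letter
with $\Prob[X<\theta]>0$. This time is almost surely finite, and the current
value is then at least $\theta$. If the strategy stops, (E1) holds. Otherwise
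some successor lies above one of the minimal elements. To reach such a
successor, it is enough that the leader and at most $b$ bystanders take
prescribed transitions. Hence $\Prob[X\le\theta']\ge\rho^{b+1}$. Since
$\E X\ge\theta$, we get $\E(X-\theta)^+\ge\E(\theta-X)^+\ge\eta$, which is (E2).

\smallskip
\emph{Step 2: $(s,S)\Rightarrow\X$.} Let $b'\ge1$ bound the entries of the
minimal non-exits. Let $(s',c')$ be an exit, and let $S'$ be the set of types
with at least $b'$ bystanders in $c'$. If $S'\neq\emptyset$, then
$(s',S')\in\X$, because a minimal non-exit with leader in $s'$ and support in
$S'$ would lie below $(s',c')$.

Now fix an instance $(s,c)$ of $(s,S)$. We may assume $c\neq0$, by simulating a
bystander if necessary. For large $k$, Controller runs the strategy of Step~1
from $(s,kS)$ until the first exit. For each type, a uniformly random subset of
the $k$ bystanders, of the size given by $c$, is played by the real
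bystanders, and the others are simulated. These subsets are independent of the
play of the large population. At the exit, at most $b'|T||Q|$ bystanders have a
type outside $S'$. So with probability at least $1-\|c\|\,b'|T||Q|/k$, the real
agents form an instance of a position in $\X$. Let $k\to\infty$. As
$\Out(s,c)$ is closed, probability one is achievable.

\smallskip
\emph{Step 3: $w>\theta-d$ on $\X$.} Let $(s',S')\in\X$. If $(s',kS')$
satisfies (E1) for some $k\ge1$, then Max can stop, and $w(s',S')\ge\theta$.
Otherwise a single letter $a$ witnesses (E2) for infinitely many $k$. After
playing $a$ from $(s',kS')$, only types in $S'\cdot a$ occur, and the number of
bystanders of each of these types tends to infinity in probability with $k$.
Every position $(s'',S'\cdot a)$ with $P_a(s',s'')>0$ is therefore viable,
since otherwise $\E X=-\infty$ for large $k$. Furthermore $X$ converges in law
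to $V(s'',S'\cdot a)$, where $s''$ has law $P_a(s',\cdot)$. By bounded
convergence, this limit has mean at least $\theta$ and exceeds $\theta$ with
positive probability. Using \eqref{eq:strict},
\[
 w(s',S')\ \ge\ \sum_{s''}P_a(s',s'')\,w(s'',S'\cdot a)\ >\ \theta-d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solo}]
It remains to compute $\Solo(T,p)$. For positional strategies $\sigma$ of Max
and $\tau$ of Min, the expected reward from $(p,H)$ is
$\lambda_{\sigma,\tau}\cdot g$, where $\lambda_{\sigma,\tau}$ is a computable
rational vector independent of $g$. By \eqref{eq:support} and
Proposition~\ref{prop:game}, for all $g\in[0,1]^T$,
\[
 \max_{\mu\in\Solo(T,p)}\mu\cdot g\ =\ \psi(g):=
 \max_\sigma\min_\tau\lambda_{\sigma,\tau}\cdot g .
\]
By separation, $\Solo(T,p)$ is the set of $\mu\in\Dist(T)$ such that
$\mu\cdot g\le\psi(g)$ for all $g\in[0,1]^T$. The hyperplanes on which two
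distinct forms $\lambda_{\sigma,\tau}$ agree cut this cube into finitely many
rational polytopes, and $\psi$ is linear on each. It is enough to impose the
inequality at their vertices.
\end{proof}

\section{The structure theorem}\label{sec:structure}

We prove Theorem~\ref{thm:structure} in a dual form. A \emph{barrier} is a
$1$-Lipschitz function $U:\Dist(Q)\to\mathbb R$ such that $U(xG)\le U(x)$
whenever $G$ is a generator whose domain contains $\supp x$.

\begin{prop}\label{prop:barrier}
If $U$ is a barrier and $x\reach y$, then $U(y)\le U(x)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:structure} from Proposition~\ref{prop:barrier}]
Let $y\in R$, and put $U(x)=-\inf_{W\in\G^*}\|xW-y\|$. This is a barrier, since
$\G^*$ consists of substochastic matrices and is closed under products. As
$\e_{q_0}\reach y$, we get $U(\e_{q_0})\ge U(y)=0$, so $y$ lies in the closure.
Conversely, suppose $\e_{q_0}W_n\to y\in\Dist(Q)$. Lemma~\ref{lem:sound} gives
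$y_n\in R$ with $y_n\ge\e_{q_0}W_n$. The mass of $\e_{q_0}W_n$ tends to one, so
$y_n\to y$, and $y\in R$ because $R$ is closed.
\end{proof}

The proof of Proposition~\ref{prop:barrier} goes as follows. We first show that
a feasible matrix at distance $h$ from the identity is within $o(h)$ of a solo
matrix. We then show that any increase of $U$ along $\reach$ can be cut into
arbitrarily small increases. Finally we find a stretch on which the
corresponding matrices are close to permutations and the sum of their
distances to permutations stays bounded. On that stretch $U$ cannot increase.

\subsection{Feasible matrices near the identity}

Fix $T$, and give every agent a home in $T$ as in Section~\ref{sec:solo}. A
configuration is \emph{recoverable} if Controller can almost surely stop with
all agents at home. A letter is \emph{safe} in a configuration if all
successors under this letter are recoverable.

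\begin{lem}\label{lem:safe}\leavevmode
\begin{enumerate}
\item There is $\alpha\in(0,1]$, independent of the number of agents, with the
following property. Under every strategy that begins with an unsafe letter,
some agent ends away from home with probability at least $\alpha$.
\item Let $\gamma$ be a configuration with all agents at home. If $\gamma'$ is
reachable from $\gamma$ by a path of positive probability along which all
letters are safe, then $\e_{\gamma'}\in\Out(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For each letter $a$, there are finitely many minimal vectors of type
counts in which $a$ is unsafe. Let $b\geq1$ bound their numbers of agents. Since
sets of outcomes are compact, there is $\eta\in(0,1]$ such that from each of
them, every strategy beginning with $a$ leaves some agent away from home with
probability at least $\eta$. Any configuration in which $a$ is unsafe contains
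a minimal one, and we may regard the remaining agents as simulated. Take
$\alpha=\eta/b$.

(2) Controller tries to follow the path. If the agents deviate, the
configuration is recoverable, so Controller brings them home and tries again.
Each attempt succeeds with the same positive probability.
\end{proof}

\begin{lem}\label{lem:local}
For every $\eps>0$ there is $h_0>0$ such that the following holds for
$0\le h\le h_0$. Every feasible $T\times T$ matrix $A$ whose diagonal entries
are at least $1-h$ is within $\eps h$ of a solo matrix on $T$.
\end{lem}

The idea is to look at the first moment at which a given agent runs a
substantial risk of not returning home. A few other agents, suitably chosen,
have run no such risk so far. For this small group the play up to that moment
is safe, so Controller can reproduce it at will.

\begin{proof}
We may assume $h>0$ and treat one row $p\in T$. By compactness, there are
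$k\ge1$ and $\beta>0$ with the following property.
\begin{quote}
$(*)$ Start with a leader in $p$ and $k$ bystanders in each state of $T$. If a
strategy ends with all bystanders at home with probability at least $1-\beta$,
and the leader's final state has law $\mu\in\Dist(T)$, then $\mu$ is within
$\eps\alpha/2$ of $\Solo(T,p)$.
\end{quote}
Indeed, the sets of such laws $\mu$ are compact, they shrink as $k$ grows and
$\beta$ decreases, and their intersection is $\Solo(T,p)$ by
Lemma~\ref{lem:out}. Put $n=k|T|$ and
\[
 h_0=\min\{\alpha,\ \beta/(2n),\ \eps\alpha^2/(8n)\}.
\]

Place $K$ agents in each state of $T$, where $K$ is large, and let $\sigma$ be
a strategy witnessing that $A$ is feasible. Let $L_j$ be the event that agent
$j$ ends away from home. These events are independent and have probability at
most $h$. Define
\[
 \tau_j=\inf\{t\mid\Prob[L_j\mid\F_t]\ge\alpha\}.
\]
Then $\tau_j<\infty$ on $L_j$, and $\Prob[\tau_j<\infty]\le h/\alpha$.

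\smallskip
\emph{Choosing the agents.} The variables
$Y_{j'}=\mathbf 1_{L_{j'}}-\Prob[L_{j'}]$ are orthogonal and have $L^2$ norm at
most one. By Bessel's inequality, for each $j$,
\[
 \sum_{j'}\bigl(\E[\mathbf 1_{\tau_j<\infty}Y_{j'}]\bigr)^2\le1 .
\]
So for each $j$, all but at most $\alpha^2/h^4$ agents $j'$ satisfy
$\E[\mathbf 1_{\tau_j<\infty}Y_{j'}]\le h^2/\alpha$, and therefore
\begin{equation}\label{eq:pair}
 \Prob[\tau_j<\infty,\ L_{j'}]\le 2h^2/\alpha .
\end{equation}
The bound on the number of exceptions does not depend on $K$. Choose at random
a set $J$ consisting of a leader with home $p$, denoted $0$, and $k$ bystanders
with each home in $T$. For large $K$, with positive probability
\eqref{eq:pair} holds for all distinct $j,j'\in J$. Fix such a set $J$.

Let $\mathcal E$ be the event that $\tau_0$ is finite and $\tau_0<\tau_j$ for all
bystanders $j\in J$. The event $\{\tau_j\le\tau_0<\infty\}$ is determined at time
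$\tau_0$, and on it $L_0$ has conditional probability at least $\alpha$. By
\eqref{eq:pair} its probability is at most $2h^2/\alpha^2$. Hence
\begin{equation}\label{eq:miss}
 \Prob[L_0\setminus\mathcal E]\le 2nh^2/\alpha^2 .
\end{equation}
On $\mathcal E$, every letter played before time $\tau_0$ is safe in the current
configuration of $J$. Otherwise Lemma~\ref{lem:safe}(1), applied to the
continuation of $\sigma$ with the agents outside $J$ simulated, would give an
agent $j\in J$ with $\tau_j<\tau_0$.

\smallskip
\emph{A strategy for $J$ alone.} With probability
$1-(\alpha/h)\Prob[\mathcal E]$, Controller stops at once. Otherwise Controller
privately samples a history of $\sigma$ up to the decision at time $\tau_0$,
conditioned on $\mathcal E$. Using Lemma~\ref{lem:safe}(2), Controller brings
the agents of $J$ to the states they occupy at the end of this history, and
then continues $\sigma$ from there, simulating the other agents.

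By \eqref{eq:pair}, the probability that some bystander ends away from home is
at most $(\alpha/h)\cdot n\cdot2h^2/\alpha=2nh\le\beta$. By $(*)$, the law $\mu$
of the leader's final state is within $\eps\alpha/2$ of some
$\mu^*\in\Solo(T,p)$. For $q\ne p$, the number $(h/\alpha)\mu(q)$ is the
probability under $\sigma$ that $\mathcal E$ holds and agent $0$ ends in $q$.
With \eqref{eq:miss} this gives
\[
 \Bigl\|A(p,\cdot)-\Bigl(1-\frac h\alpha\Bigr)\e_p-\frac h\alpha\,\mu\Bigr\|
 =2\,\Prob[L_0\setminus\mathcal E]\le\frac{4nh^2}{\alpha^2}\le\frac{\eps h}2 .
\]
Thus $A(p,\cdot)$ is within $\eps h$ of $(1-h/\alpha)\e_p+(h/\alpha)\mu^*$, which
belongs to $\Solo(T,p)$ by convexity.
\end{proof}

\subsection{Loops}

For the rest of the section we fix a barrier $U$.

Let $z\in\Dist(Q)$ have support $T$, and let $M$ be feasible on $T$ with $zM=z$.
Then $M$ is a Markov chain on $T$ with a stationary distribution of full
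support, so all its states are recurrent. We call the cyclic classes of its
recurrent components \emph{blocks}. Each row of $M$ is supported in a single
block, and there is $n\ge1$ such that $M^n(p,q)>0$ iff $p$ and $q$ are in the
same block.

\begin{lem}\label{lem:loop}
In this situation, let $z'\in\Dist(T)$ give each block the same mass as $z$
does. Then $z\reach z'\reach z$ and $U(z')=U(z)$.
\end{lem}

\begin{proof}
Let $p$ and $q$ be in the same block, and take a leader in $p$ and any
bystanders in $T$. Applying the feasible matrix $M^n$ keeps every agent in its
block. With probability bounded away from zero, it puts the leader in $q$ and
all bystanders at home. Repeating until this happens shows that
$\e_q\in\Solo(T,p)$. By convexity, every stochastic matrix on $T$ that preserves
the blocks is a solo matrix. One such matrix maps $z$ to $z'$, and another maps
$z'$ to $z$.
\end{proof}

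For a letter $a$, let $Z_a=\{x\mid xP_a\reach x\}$. This closed set consists of
the distributions from which the typical effect of $a$ can be undone. On $Z_a$,
even an untypical effect of $a$ cannot increase $U$.

\begin{lem}\label{lem:untypical}
Let $x\in Z_a$, and let $N$ be a stochastic $Q\times Q$ matrix that is zero
wherever $P_a$ is zero. Then $U(xN)\le U(x)$.
\end{lem}

\begin{proof}
Let $z=xP_a$, and let $M'$ be feasible on $\supp z$ with $zM'=x$. Then
$M=M'P_a$ is feasible and $zM=z$. For $p\in\supp x$, choose $o\in\supp z$ with
$M'(o,p)>0$. The support of $P_a(p,\cdot)$ is contained in that of $M(o,\cdot)$,
and hence in a single block. It follows that $xN$ and $z$ give the same mass to
each block. By Lemma~\ref{lem:loop}, $U(xN)=U(xP_a)\le U(x)$.
\end{proof}

\subsection{Intermediate values}

A strategy may run for exponentially many steps, and then some of its steps
are far from typical. The next lemma shows that such steps are harmless.

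\begin{lem}\label{lem:nojump}
For every $\eps>0$ and all large $m$, under every strategy from every
configuration of $m$ agents, with probability at least $1-\eps$ we have
$U(\bar\gamma_{t+1})\le U(\bar\gamma_t)+2\eps$ for all $t$.
\end{lem}

\begin{proof}
Call a pair $(x,a)$ \emph{transient} if $x$ is at distance at least $\eps$ from
$Z_a$. A step with letter $a$ from profile $x$ leads to a profile $xN$, with $N$
as in Lemma~\ref{lem:untypical}. If $(x,a)$ is not transient, choose
$x^*\in Z_a$ within $\eps$ of $x$. Then
\[
 U(xN)\le U(x^*N)+\eps\le U(x^*)+\eps\le U(x)+2\eps .
\]

The transient pairs form a compact set and $\reach$ is closed. So there is
$\delta$ with $0<\delta\le\min\{\eps,1/4\}$ such that $(xP_a,x)$ is not
$2\delta$-close to $\reach$ for any transient $(x,a)$. Say that a step from
$(x,a)$ \emph{deviates} if the new profile $x'$ satisfies $\|x'-xP_a\|>\delta$. A
step that does not deviate increases $U$ by at most $\delta$. By Hoeffding's
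inequality, given the past, a step deviates with probability at most
$\rho_m=2|Q|\exp(-2m\delta^2/|Q|^2)$.

Suppose that a step from a transient pair $(x,a)$ does not deviate. Then
$(x',x)$ is not $\delta$-close to $\reach$. Apply Lemma~\ref{lem:lln} to the
continuation of the strategy, stopped as soon as the profile equals $x$. For
large $m$, the probability of seeing the profile $x$ again is at most $\delta$.
Altogether, each time a transient pair is played, it is played again with
probability at most $\rho_m+\delta\le1/2$. So it is played at most twice in
expectation. There are at most $(m+1)^{|Q|}$ profiles. The probability that
some step from a transient pair deviates is thus at most
$2|\Sigma|(m+1)^{|Q|}\rho_m$, which tends to zero.
\end{proof}

\begin{lem}\label{lem:ivt}
If $x\reach y$ and $U(x)<u<U(y)$, then there is $z$ with $x\reach z\reach y$ and
$U(z)=u$.
\end{lem}

\begin{proof}
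Let $y=xM$ with $M$ feasible on $\supp x$. Take configurations of $m$ agents in
$\supp x$ whose profiles tend to $x$, and strategies witnessing the feasibility
of $M$. The final profiles tend to $y$ in probability. Let $\tau$ be the first
time at which $U(\bar\gamma_t)\ge u$ or the strategy stops.

Fix a small $\eps>0$. Apply Lemma~\ref{lem:nojump} to the whole play, and
Lemma~\ref{lem:lln} both to the strategy stopped at $\tau$ and to its
continuations after $\tau$. For large $m$, with positive probability all of the
following hold: $\|\bar\gamma_\fin-y\|\le\eps$, we have
$u\le U(\bar\gamma_\tau)\le u+2\eps$, and both $(\bar\gamma_0,\bar\gamma_\tau)$
and $(\bar\gamma_\tau,\bar\gamma_\fin)$ are $\eps$-close to $\reach$. Choose one
such realisation for each $\eps$ in a sequence tending to zero, with
$m\to\infty$. As $\reach$ is closed, any limit point $z$ of the profiles
$\bar\gamma_\tau$ has the required properties.
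\end{proof}

\subsection{Barriers do not increase}

We measure the size of a step by the logarithm of a determinant, an idea that
goes back to Goodman's intrinsic time for inhomogeneous Markov chains
\cite{Goo70}.

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
Suppose $x\reach y$ and $U(x)<U(y)$.

\smallskip
\emph{Step 1: a continuum of intermediate points.} Bisect the interval
$[U(x),U(y)]$ repeatedly, using Lemma~\ref{lem:ivt}. This gives distributions
$z_u$, for $u$ in a dense subset of the interval, such that
\begin{equation}\label{eq:chain}
 U(z_u)=u,\qquad z_u\reach z_{u'}\ \text{ whenever }u<u'.
\end{equation}
For every other $u$, let $z_u$ be a limit point of $z_{u'}$ as $u'$ tends to $u$
within the dense subset. By Lemma~\ref{lem:closed}, \eqref{eq:chain} then holds
on the whole interval.

\smallskip
\emph{Step 2: making the points rigid.} Replace each $z_u$ by a distribution of
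smallest support among those $z$ with $z_u\reach z\reach z_u$ and $U(z)=u$. This
preserves \eqref{eq:chain}. Let $T_u=\supp z_u$, and let $M$ be feasible on
$T_u$ with $z_uM=z_u$. If a block of $M$ contained two states,
Lemma~\ref{lem:loop} would let us move all the mass of one onto the other,
contradicting minimality. So all blocks are singletons, a power of $M$ is the
identity, and $|\det M|=1$.

Consequently there is an open ball $B_u\ni z_u$, with rational centre and
radius, such that every feasible $T_u\times T_u$ matrix $A$ that maps some point
of $B_u\cap\Dist(T_u)$ into $B_u$ satisfies $|\det A|\ge1/2$. Otherwise, shrinking
the ball and passing to a limit would give a feasible matrix that fixes $z_u$
and has determinant of absolute value at most $1/2$.

There are only countably many pairs $(T_u,B_u)$. By Baire's theorem there is a
pair $(T,B)$ for which $D=\{u\mid(T_u,B_u)=(T,B)\}$ is dense in some non-empty
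open interval. Fix two points $u<u'$ of $D$ in this interval.

\smallskip
\emph{Step 3: the total size of the steps is bounded.} Let $\delta>0$, and
choose $u=u_0<u_1<\dots<u_\ell=u'$ in $D$ with gaps at most $\delta$. Choose
feasible $T\times T$ matrices $A_i$ with $z_{u_{i-1}}A_i=z_{u_i}$. Their product
is feasible and maps $z_u$ to $z_{u'}$, so $\prod_i|\det A_i|\ge1/2$. Stochastic
matrices have $|\det|\le1$. The numbers $h_i=-2\ln|\det A_i|$ are therefore
non-negative, and
\begin{equation}\label{eq:budget}
 \sum_{i=1}^\ell h_i\le2\ln2<2 .
\end{equation}
All rows of $A_i$ have Euclidean norm at most one. By Hadamard's inequality,
for each $p\in T$,
\[
 1-h_i\ \le\ (\det A_i)^2\ \le\ \sum_qA_i(p,q)^2\ \le\ \max_qA_i(p,q).
\]
Let $\Pi_i$ be the stochastic $0/1$ matrix that selects a largest entry in each
row of $A_i$. Then $\|A_i-\Pi_i\|\le2h_i$.

\smallskip
\emph{Step 4: small steps gain almost nothing.} Let $\eps>0$ and take $h_0$ from
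Lemma~\ref{lem:local}. The feasible $T\times T$ matrices with $|\det|\ge1/2$
form a compact set, and there are finitely many stochastic $0/1$ matrices. After
decreasing $h_0$, we may assume that every stochastic $0/1$ matrix within $2h_0$
of this compact set belongs to it. The number $h_0$ does not depend on $\delta$.

Suppose $h_i\le h_0$. Then $\Pi_i$ is a feasible permutation matrix. Its inverse
is one of its powers, so $A_i\Pi_i^{-1}$ is feasible, and the diagonal entries
of this matrix are at least $1-h_i$. Lemma~\ref{lem:local} gives a solo matrix
$G_i$ with $\|A_i-G_i\Pi_i\|\le\eps h_i$. Since $G_i$ and $\Pi_i$ are generators
with domain $T$,
\[
 u_i=U(z_{u_{i-1}}A_i)\le U(z_{u_{i-1}}G_i\Pi_i)+\eps h_i\le u_{i-1}+\eps h_i .
\]
By \eqref{eq:budget}, at most $2/h_0$ indices have $h_i>h_0$, and for those we
use $u_i-u_{i-1}\le\delta$. Summing over $i$,
\[
 u'-u\le2\eps+2\delta/h_0 .
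\]
Letting $\delta\to0$ and then $\eps\to0$ contradicts $u<u'$.
\end{proof}

\section{Solving the quantitative problem}\label{sec:algo}

We now combine the approximations from outside, given by finite populations,
with the approximations from inside, given by the generators.

\begin{proof}[Proof of Theorem~\ref{thm:profiles}]
Compactness of $R$ and the formula for the limit follow from
Corollary~\ref{cor:R} and the definition of $R$. For the algorithm, let
\[
 R_k=\{y\in\Dist(Q)\mid y^{\otimes k}\in\Out(q_0,\dots,q_0)\}.
\]
By Lemma~\ref{lem:out}, these sets are compact and decreasing, and each is
defined by a computable system of polynomial inequalities with rational
coefficients. Their intersection is $R$, by Corollary~\ref{cor:R}.

Let $Y$ be the set of vectors $\e_{q_0}W$ of mass at least $1-\eps$, where $W$ is
a product of generators with rational entries. This set is recursively
enumerable by Theorem~\ref{thm:solo}. Each of its elements is within $\eps$ of
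$R$ by Lemma~\ref{lem:sound}. The algorithm searches for an integer $k$ and a
finite set $Y_0\subseteq Y$ such that the open balls of radius $\eps$ around
$Y_0$ cover $R_k$. This condition is decidable in the first-order theory of the
reals. When it holds, $Y_0$ is a correct output.

The search terminates. Rational generators are dense among the generators, so
by Theorem~\ref{thm:structure} the open balls of radius $\eps$ around $Y$ cover
$R$. Finitely many of them suffice, and their union, being open, contains $R_k$
for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
The letters of $\M^+$ are the matrices $P_a$, the feasible permutation matrices,
and the solo matrices whose rows are vertices of the polytopes $\Solo(T,p)$.
States outside the domain of a letter are sent to the new sink. By
Theorem~\ref{thm:solo}, $\M^+$ is finite and computable. Every element of $\G^*$
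is a convex combination of products of these letters. Hence
\[
 \val(\M^+)=\sup_{W\in\G^*}(\e_{q_0}W)(F).
\]
This supremum is at most $v_\infty$ by Lemma~\ref{lem:sound}. It is at least
$\max_{y\in R}y(F)=v_\infty$ by Theorems~\ref{thm:structure}
and~\ref{thm:profiles}. The strategy associated with a word is the one in the
proof of Lemma~\ref{lem:sound}. Each of its phases is computed by solving the
linear system in the proof of Lemma~\ref{lem:out}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
For $m=1,2,\dots$, compute $v_m$ and the largest acceptance probability
$\ell_m$ of a word of length at most $m$ in $\M^+$. Then $v_m$ decreases to
$v_\infty$, and $\ell_m$ increases to $v_\infty$ by
Theorem~\ref{thm:completion}. Stop when $v_m-\ell_m\le\eps$, and return $\ell_m$
and $m_0=m$.
\end{proof}

The word found by this algorithm is a single finite plan that achieves an
expected fraction of at least $v_\infty-\eps$ for every population size.

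\section{Undecidability of the exact problem}\label{sec:lower}

When agents are absorbed at a constant rate, Controller has no time to wait for
fluctuations. This lets us transfer the classical undecidability result.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
It is undecidable whether a probabilistic automaton with rational transition
probabilities accepts some word with probability greater than $1/2$
\cite{Paz71,GO10}. Given such an automaton $(\M,F)$, add two sinks $\top$ and
$\bot$, put $F'=F\cup\{\top\}$, and set
\[
 P'_a(p,\cdot)=\tfrac12P_a(p,\cdot)+\tfrac14\e_\top+\tfrac14\e_\bot
 \qquad(p\in Q).
\]
A word of length $n$ that was accepted with probability $r$ is now accepted
with probability $\frac12+2^{-n}(r-\frac12)$. If $r>1/2$ for some word, then the
new MDP has $v_\infty>1/2$ by Proposition~\ref{prop:mono}.

Otherwise, fix $n$ and let $m\to\infty$. By Hoeffding's inequality, with
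probability $1-o(1)$ uniformly in the strategy, the profile during the first
$n$ steps stays within $o(1)$ of the distribution given by the word played so
far. On this event the fraction of agents in $F'$ is at most $1/2+o(1)$ during
these steps. If the play lasts longer, all but a fraction $2^{-n}+o(1)$ of the
agents are in a sink at step $n$. Hence $v_\infty\le1/2+2^{-n}$ for every $n$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Discrete populations do provide a computable approximation of probabilistic
automata, as Bertrand et al.\ suggested. The population value is an upper bound
on the value of the automaton, it can be computed to any precision, and the
difference between the two is accounted for by finitely many additional
letters.

The result has two limitations. First, our termination proof uses compactness
and Baire's theorem. The algorithm finds a rate of convergence for each given
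MDP, but we have no a priori bound on this rate or on the running time.
Second, as in \cite{CFO21,GMT26}, Controller is not charged for time, and a solo
move may take a number of steps exponential in the size of the population.

The same quantitative question can be asked for the adversarial agents of
\cite{BDGGG19}. Lemmas~\ref{lem:lln} and~\ref{lem:local} rely on the
independence of the agents, and we do not know whether the limit is computable
in that model.

\end{document}
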